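\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{disc}[lem]{Remark}
\newtheorem{questions}[lem]{Questions}
\newtheorem*{assumption*}{Assumption}
\newtheorem*{notation*}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\ssm}{\smallsetminus}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{lem}

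\begin{document}

\title{Cohen-Macaulay Edge Ideals of Periodic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We realize the graded pieces of every finitely presented standard graded ring, up to duality, as the local cohomology of the edge ideals of a periodic family of graphs, that is, a family obtained by repeating a finite pattern along a path. It follows that no algorithm decides whether such a family has a Cohen-Macaulay member, and that Cohen-Macaulayness is PSPACE-complete for graphs of bounded degree and bounded pathwidth. In contrast, unmixedness of weighted path ideals is a local property. It is decidable for periodic families, and for bounded weights it can be tested in quadratic time on planar graphs.
\end{abstract}

\maketitle

\section*{Introduction}

\begin{assumption*}
In what follows, $K$ is a field and all graphs are finite and simple. Given a graph $G$, we write $S=K[X_v\mid v\in V(G)]$, with homogeneous maximal ideal $\m$.
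\end{assumption*}

The edge ideal of $G$ is $I(G)=(X_uX_v\mid uv\in E(G))S$. Since Villarreal~\cite{Vi} introduced these ideals, a central problem has been to read Cohen-Macaulayness of $I(G)$ from the graph. This has been done for trees~\cite{Vi}, bipartite graphs~\cite{HH}, chordal graphs~\cite{HHZ}, and graphs of girth at least five~\cite{HMT}. Paulsen and Sather-Wagstaff~\cite{PS} extend the problem to weighted graphs $G_\omega$, and Kubik and Sather-Wagstaff~\cite{KS} extend it to the weighted $r$-path ideals $I_r(G_\omega)$. For trees, they prove that Cohen-Macaulayness is equivalent to unmixedness and to an explicit combinatorial condition, so it does not depend on $K$.

One does not expect such a theorem for all graphs, because barycentric subdivision turns any simplicial complex into an independence complex; see~\cite{HHZ}. However, the graphs that arise in this way have unbounded degree and treewidth. One can still hope for a classification of the Cohen-Macaulay graphs of bounded degree, or of bounded treewidth. At the very least, one can hope to find the Cohen-Macaulay members of a \emph{periodic family} $(G_n)$, in which $G_n$ is made by repeating a fixed pattern along a path with $n$ vertices; see Definition~\ref{def:periodic}.

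We show that each of these problems is intractable, and that the last is algorithmically unsolvable. The reason is the following universality result, which is proved in Theorem~\ref{thm:A}.

\begin{intthm}\label{A}
Let $A=\Z\langle\Sigma\rangle/J$, where $\Sigma$ is a non-empty finite set of non-commuting variables of degree $1$, and $J$ is generated by finitely many homogeneous elements of positive degree. There is a periodic family $(G_n)$ such that, for every $n\geq1$ and every field $K$, the ring $S/I(G_n)$ is unmixed and Buchsbaum of dimension $4n+2$, has depth at least $4n+1$, and satisfies
$$H^{4n+1}_{\m}(S/I(G_n))\cong\Hom_\Z(A_n,K).$$
In particular, $I(G_n)$ is Cohen-Macaulay if and only if $A_n\otimes_\Z K=0$.
\end{intthm}

In Section~\ref{sec:machines} we use the same construction to prescribe the Cohen-Macaulay members of a family, over all fields at once. We say that $g\colon\{1,2,\ldots\}\to\Z_{\geq0}$ is \emph{computable in linear space} if a Turing machine, given $n$ in unary, writes $g(n)$ in binary using $O(n)$ cells in total.

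\begin{intthm}\label{B}
If $g$ is computable in linear space, then there is a periodic family $(G_n)$ of unmixed graphs such that, for every $n$ and $K$, the ideal $I(G_n)$ is Cohen-Macaulay if and only if $g(n)\neq0$ in $K$.
\end{intthm}

For instance, in one family $G_n$ is Cohen-Macaulay exactly when $n$ is prime, and in another exactly when $\operatorname{char}K$ does not divide $n$. The sets of exceptional characteristics of periodic families are precisely the computably enumerable sets of primes; see Corollary~\ref{cor:primes}.

A graph has \emph{bandwidth} at most $b$ if its vertices can be listed so that adjacent vertices are at most $b$ places apart. Its degrees are then at most $2b$, and its pathwidth and treewidth are at most $b$. The next statement is Theorem~\ref{thm:C}.

\begin{intthm}\label{C}
There is an absolute constant $b$ such that the following hold over every field $K$.
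\begin{enumerate}[\rm(a)]
\item No algorithm decides, given a periodic family of unmixed graphs of bandwidth at most $b$, whether some member is Cohen-Macaulay. The same is true with ``every'' in place of ``some''.
\item Deciding whether an unmixed graph of bandwidth at most $b$ is Cohen-Macaulay is PSPACE-complete.
\end{enumerate}
\end{intthm}

Section~\ref{sec:weighted} returns to weighted graphs. There we transfer these phenomena to graphs $G$ for which $I(G)$ is Cohen-Macaulay, using only the weights $1$ and $2$. We also show in Theorem~\ref{thm:D} that unmixedness, which agrees with Cohen-Macaulayness on trees, remains tractable.

\begin{intthm}\label{D}
Fix $r\geq1$. Unmixedness of $I_r(G_\omega)$ is determined by the balls of radius $4r$ in $G_\omega$. In a periodic family it is independent of $n$ beyond an explicit bound. For planar graphs with bounded weights it can be decided in quadratic time.
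\end{intthm}

Several of our ingredients have precedents. Crichigno and Kohler~\cite{CK} model a tensor product by the homology of a join and impose local relations by filling cycles. Building on this line of work, Rudolph~\cite[Theorem 6.9]{Ru} proves that the vanishing of a given homology group of a clique complex is PSPACE-complete, and Wang~\cite{Wa} proves hardness of a related cohomology problem on a line. These results concern a single homology group, whereas Cohen-Macaulayness involves all the lower homology of all links. Our main construction, in Section~\ref{sec:box}, controls all of these groups while keeping the graph narrow. Simulating a machine by one-letter rewriting in bounded bandwidth follows Wrochna~\cite{Wr}, and deriving undecidability from graded algebras goes back to Anick~\cite{An}. For unweighted edge ideals, the locality of unmixedness is due to Caro, Ellingham, and Ramey~\cite{CER}, who apply it to graphs of bounded degree. For planar graphs, the algorithm in~\cite{ACKSS} is exponential in the independence number.

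\begin{notation*}
For $F\subseteq V(G)$, the set of neighbors of vertices of $F$ is $N(F)$, and $N[F]=F\cup N(F)$. The graph $G-F$ is induced by $V(G)\ssm F$. We call $G$ unmixed or Cohen-Macaulay when $I(G)$ is so. The free abelian group on a set $E$ is $\Z E$.
\end{notation*}

\section{Periodic Graphs and Independence Complexes}\label{sec:prelim}

This section fixes terminology and records two tools for computing homology.

\begin{defn}\label{def:periodic}
Let $\rho\geq1$. The \emph{type} of $i\in\{1,\ldots,n\}$ is $(\min\{i,\rho\},\min\{n-i,\rho\})$. A sequence of graphs $(G_n)_{n\geq1}$ is a \emph{periodic family of range $\rho$} if each $V(G_n)$ is a disjoint union of \emph{layers} $V_1,\ldots,V_n$ such that:
\begin{enumerate}[(1)]
\item $V_i$ is a copy of a finite set that depends only on the type of $i$;
\item no edge joins $V_i$ to $V_j$ when $|i-j|>\rho$; and
\item for $i\leq j$, the edges between $V_i$ and $V_j$ depend only on $j-i$ and the types of $i$ and $j$.
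\end{enumerate}
For weighted graphs, condition~(3) applies to the weights as well. A periodic family is described by a finite table, and this is how it is given to an algorithm.
\end{defn}

\begin{ex}
Let $P_n$ be the path with $n$ vertices. For a fixed graph $H$, the Cartesian products $H\mathbin{\square}P_n$ form a periodic family. So do the $r$-path suspensions of $P_n$ from~\cite{KS}.
\end{ex}

\begin{defn}
Let $\partial$ be the graded derivation of the exterior algebra of $\Z V(G)$ that sends each vertex to $1$. The products of the independent sets of $G$ span a subcomplex $C(G)$, graded by cardinality, and we write $H_q(G)$ for its homology. Thus $H_q(G)$ is the reduced integral homology of the independence complex of $G$ in dimension $q-1$. If $G$ has no vertices, then $C(G)$ is $\Z$ in degree $0$.
\end{defn}

\begin{disc}\label{rmk:hochster}
Assume that every maximal independent set of $G$ has $d$ elements. Then $S/I(G)$ is unmixed of dimension $d$. Hochster's formula~\cite[Theorem 5.3.8]{BH} says that the multigraded piece $H^q_\m(S/I(G))_\alpha$ vanishes unless $\alpha\leq0$ and the support $F$ of $\alpha$ is independent. In that case it is the $K$-dual of
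$$H_{q-|F|}\bigl(C(G-N[F])\otimes K\bigr).$$
By Schenzel's criterion~\cite[Theorem II.8.1]{St}, the ring is Buchsbaum if these groups vanish whenever $F\neq\emptyset$ and $q<d$.
\end{disc}

The first tool is the homological form of Engstr\"om's fold lemma~\cite{En}.

\begin{lem}\label{lem:fold}
If $u\neq v$ and $N(u)\subseteq N(v)$, then $C(G-v)\to C(G)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
The cokernel is a shift of $C(G-N[v])$. This is exact, since $u$ is an isolated vertex of $G-N[v]$, so multiplication by $u$ is a contracting homotopy.
\end{proof}

\begin{lem}\label{lem:peel}
Let $V(G)$ be the disjoint union of cliques $U_1,\ldots,U_m$. Assume that for each $i$ and each independent set $F\subseteq U_1\cup\cdots\cup U_{i-1}$, some vertex of $U_i$ has no neighbor in $F\cup U_{i+1}\cup\cdots\cup U_m$. Then $H_q(G)=0$ for $q\neq m$.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. Choose $s\in U_1$ with no neighbor outside $U_1$. The subgraph induced by $s$ and $U_2\cup\cdots\cup U_m$ has an isolated vertex, so its complex is exact. The quotient of $C(G)$ by this complex is the direct sum of the complexes $C(G-N[u])$ for $u\in U_1\ssm\{s\}$, with degrees raised by one. Each $G-N[u]$ satisfies the hypothesis with the $m-1$ cliques $U_i\ssm N(u)$, $i\geq2$.
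\end{proof}

\section{Box Systems and their Edge Ideals}\label{sec:box}

Here we construct graphs whose only obstruction to Cohen-Macaulayness is a prescribed quotient of a tensor product. For a non-empty finite set $E$, let $W(E)\subseteq\Z E$ be the subgroup of elements whose coefficients sum to zero. If $\emptyset\neq E'\subseteq E$, then $W(E')$ is a direct summand of $W(E)$.

\begin{defn}\label{def:box}
A \emph{box system} consists of pairwise disjoint finite sets
$$E_1,\ldots,E_\ell,T_1,\ldots,T_n\qquad(\ell,n\geq0)$$
with each $E_j$ non-empty, together with a non-empty subset $E_j^t\subseteq E_j$ for each $j$ and each $t\in T:=T_1\cup\cdots\cup T_n$. The \emph{support} of $t$ is $\{j\mid E_j^t\neq E_j\}$. Set
$$W=\bigotimes_{j=1}^\ell W(E_j),\qquad W^t=\bigotimes_{j=1}^\ell W(E_j^t)\subseteq W,\qquad M=W\Big/\sum_{t\in T}W^t,$$
where an empty tensor product is $\Z$. We call $M$ the \emph{group} of the system.

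The system is \emph{saturated} if, for each $j$ and each $x\in E_j$, there is an element $t_x\in T$ with $E_j^{t_x}=\{x\}$ and $E_h^{t_x}=E_h$ for all $h\neq j$. Since $W^{t_x}=0$, adjoining such elements does not change $M$.
\end{defn}

\begin{defn}\label{def:graph}
A \emph{graph of the box system} is a graph $G$ whose vertex set is the disjoint union of the $d:=\ell+n+2$ cliques $E_1,\ldots,E_\ell,U_0,\ldots,U_{n+1}$, where
$$U_0=\{a_0',b_0'\},\qquad U_i=\{a_i,b_i,a_i',b_i'\}\cup T_i,\qquad U_{n+1}=\{a_{n+1},b_{n+1}\}$$
for $1\leq i\leq n$, and whose remaining edges are:
\begin{enumerate}[(1)]
\item $a_i'a_{i+1}$ and $b_i'b_{i+1}$ for $0\leq i\leq n$;
\item $tx$ for $t\in T$ and $x\in E_j\ssm E_j^t$; and
\item a set of edges within $T$ that includes $tt'$ whenever $t\neq t'$ have intersecting supports.
\end{enumerate}
The \emph{minimal} graph of the system has only the required edges in~(3). We write $\Lambda$ for the subgraph induced by the vertices $a_i,b_i,a_i',b_i'$.
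\end{defn}

\begin{ex}\label{ex:wire}
For $n=2$ the graph $\Lambda$ is the following.
$$\xymatrix{
a_0'\ar@{-}[d]\ar@{-}[r]&a_1\ar@{-}[d]\ar@{-}[r]\ar@{-}[dr]&a_1'\ar@{-}[d]\ar@{-}[r]\ar@{-}[dl]&a_2\ar@{-}[d]\ar@{-}[r]\ar@{-}[dr]&a_2'\ar@{-}[d]\ar@{-}[r]\ar@{-}[dl]&a_3\ar@{-}[d]\\
b_0'\ar@{-}[r]&b_1\ar@{-}[r]&b_1'\ar@{-}[r]&b_2\ar@{-}[r]&b_2'\ar@{-}[r]&b_3
}$$
\end{ex}

The homology of $\Lambda$ is generated by a single class, and this class can be moved off any one of the cliques. This allows relations imposed at distant places to act on the same homology group.

\begin{lem}\label{lem:wire}
One has $H_{n+1}(\Lambda)\cong\Z$ and $H_q(\Lambda)=0$ for $q\neq n+1$. For each $i=0,\ldots,n+1$, the group $H_{n+1}(\Lambda)$ is generated by the class of the cycle
$$z_i=\prod_{0\leq j<i}(a_j'-b_j')\prod_{i<j\leq n+1}(a_j-b_j),$$
which involves no vertex of $U_i$.
\end{lem}

\begin{proof}
We have $N(a_0')=\{b_0',a_1\}\subseteq N(b_1)$, so Lemma~\ref{lem:fold} lets us delete $b_1$. After this, $N(b_0')=\{a_0'\}\subseteq N(a_1)$, so we may delete $a_1$. Continuing, we delete $b_2,a_2,\ldots,b_{n+1},a_{n+1}$. What remains is the disjoint union of the edges $a_j'b_j'$ for $0\leq j\leq n$. Its homology is free on $z_{n+1}$.

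For $0\leq i\leq n$, the cycles $z_i$ and $z_{i+1}$ differ in one factor, and
$$\partial(b_i'a_{i+1}-a_i'b_{i+1})=(a_i'-b_i')+(a_{i+1}-b_{i+1}).$$
None of these four vertices is adjacent to a vertex in a common factor of $z_i$ and $z_{i+1}$. Multiplying by the common factors shows that $z_i+z_{i+1}$ is a boundary.
\end{proof}

\begin{lem}\label{lem:cut}
Let $G$ be a graph of a box system.
\begin{enumerate}[\rm(a)]
\item Every maximal independent set of $G$ has $d$ elements.
\item If an independent set $F$ meets some $U_i$, then $H_q(G-N[F])=0$ for $q\neq d-|F|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F'$ be any independent set. We make two observations.

First, for $j\geq1$, the only neighbors of $a_j$ and $b_j$ outside $U_j$ are $a_{j-1}'$ and $b_{j-1}'$, respectively, and these two are adjacent. Hence, if $F'$ misses $U_j$, then one of $a_j,b_j$ has no neighbor in $F'$. For $j\leq n$ the same holds for $a_j',b_j'$, whose outside neighbors lie in $U_{j+1}$.

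Second, $F'$ contains at most one $t\in T$ whose support contains a given $j$, and $E_j^t\neq\emptyset$. Hence, if $F'$ misses $E_j$, then some vertex of $E_j$ has no neighbor in $F'$.

Part~(a) follows. For~(b), take the list
$$U_{i+1},\ldots,U_{n+1},\ U_{i-1},\ldots,U_0,\ E_1,\ldots,E_\ell,$$
omit the cliques that meet $F$, and remove $N(F)$ from the others. This partitions $G-N[F]$ into $d-|F|$ cliques. The vertices $a_j,b_j$ for $j>i$, the vertices $a_j',b_j'$ for $j<i$, and the vertices of each $E_j$ have no neighbors in later cliques. Apply the two observations to the union of $F$ with an independent subset of the earlier cliques. This verifies the hypothesis of Lemma~\ref{lem:peel}.
\end{proof}

\begin{prop}\label{prop:box}
If $G$ is a graph of a box system with group $M$, then $H_q(G)=0$ for $q<d-1$, and $H_{d-1}(G)\cong M$.
\end{prop}

\begin{proof}
Let $\tau$ range over the independent subsets of $U_0\cup\cdots\cup U_{n+1}$. The sets $E_j\ssm N(\tau)$ are non-empty, by the second observation above. They induce a disjoint union $G_\tau$ of $\ell$ complete graphs. The homology of $G_\tau$ is concentrated in the top degree $\ell$, where it is the group of cycles
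$$W^\tau=\bigotimes_j W(E_j\ssm N(\tau))\subseteq W.$$
This group depends only on $\tau\cap T$, and it can only grow when $\tau$ shrinks. Hence
$$D=\bigoplus_\tau\tau\cdot W^\tau\ \subseteq\ \bigoplus_\tau\tau\cdot C(G_\tau)=C(G)$$
is a subcomplex, with $\partial(\tau w)=(\partial\tau)w$. Filter both complexes by $|\tau|$. On the successive quotients, the inclusion is a sum of shifts of the quasi-isomorphisms $W^\tau\to C(G_\tau)$. Thus $H_q(D)\cong H_q(G)$ for all $q$.

Let $D^p\subseteq D$ be the subcomplex given by $|\tau\cap T|\leq p$. Then $D^0=C(\Lambda)\otimes W$, with $W$ in degree $\ell$. By Lemma~\ref{lem:wire}, its homology is a copy of $W$ in degree $d-1$. For $p\geq1$, the quotient $D^p/D^{p-1}$ is the direct sum of the complexes
$$\sigma\cdot C(\Lambda-N(\sigma))\otimes W^\sigma$$
over the independent $p$-subsets $\sigma\subseteq T$. The subgraph induced by $V(\Lambda)\cup\sigma$ is a graph of a box system with $\ell=0$. By Lemma~\ref{lem:cut}(b), the homology of $\Lambda-N(\sigma)$ is concentrated in degree $n+2-p$. As $W^\sigma$ is free, the homology of $D^p/D^{p-1}$ is concentrated in degree $p+(n+2-p)+\ell=d$. The same is therefore true of $D/D^0$. It follows that $H_q(D)=0$ for $q<d-1$, and that the map
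$$\varphi\colon W\to H_{d-1}(D),\qquad w\mapsto[z_0w]$$
is surjective. It remains to show that $\ker\varphi=\sum_tW^t$.

Let $t\in T_i$ and $w\in W^t$. Since $z_i$ avoids $U_i$, the chain $tz_iw$ lies in $D$, and its boundary is $z_iw$. Lemma~\ref{lem:wire} gives $\varphi(w)=\pm[z_iw]=0$.

For the reverse containment, write $\bar w$ for the image of $w$ in $M$. Define $\psi\colon D\to C(\Lambda)\otimes M$ by $\psi(\tau w)=\tau\otimes\bar w$ if $\tau\cap T=\emptyset$, and $\psi(\tau w)=0$ otherwise. If $\tau$ contains some $t\in T$, then $w\in W^t$, so $\bar w=0$ and $\psi$ kills every term of $\partial(\tau w)$. Thus $\psi$ is a chain map. The composition of $\varphi$ with the induced map to $H_{n+1}(C(\Lambda)\otimes M)\cong M$ is $w\mapsto\bar w$. So $\ker\varphi\subseteq\sum_tW^t$.
\end{proof}

We can now describe all the lower local cohomology.

\begin{thm}\label{thm:box}
Let $G$ be a graph of a saturated box system with group $M$. Then $S/I(G)$ is unmixed and Buchsbaum of dimension $d$, has depth at least $d-1$, and satisfies $H^{d-1}_\m(S/I(G))\cong\Hom_\Z(M,K)$.
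\end{thm}

\begin{proof}
Let $F$ be a non-empty independent set. We claim that $H_q(G-N[F])=0$ for $q<d-|F|$. By Lemma~\ref{lem:cut}(b), we may assume that $F\subseteq E_1\cup\cdots\cup E_\ell$. Then $G-N[F]$ is a graph of the box system obtained by omitting the $|F|$ sets $E_j$ that meet $F$ and the elements of $T\cap N(F)$. Choose $x\in F$. The element $t_x$ belongs to the smaller system and has empty support there, so the group of that system is $0$. Proposition~\ref{prop:box} proves the claim.

By the universal coefficient theorem, the claim holds with coefficients in $K$. Likewise, Proposition~\ref{prop:box} shows that $H_q(C(G)\otimes K)$ is $0$ for $q<d-1$ and is $M\otimes K$ for $q=d-1$. Now apply Lemma~\ref{lem:cut}(a) and Remark~\ref{rmk:hochster}.
\end{proof}

\begin{ex}\label{ex:planar}
Take $\ell=0$ and $T=\emptyset$. Then $G=\Lambda$ and $M=\Z$. This graph is planar, with degrees at most $4$. Its ring has dimension $n+2$ and satisfies Serre's condition $(S_{n+1})$, but it is not Cohen-Macaulay.
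\end{ex}

\section{Graded Rings as Local Cohomology}\label{sec:rings}

The relations in a box system are tensors of a very special form. To prove Theorem~\ref{A}, we show that they can simulate arbitrary linear relations among short subwords.

\begin{assumption*}
In this section, $\Sigma$ is a non-empty finite alphabet, and $k,c\geq1$ are integers.
\end{assumption*}

\begin{defn}\label{def:pres}
For $1\leq i\leq n$, set $k_i=\min\{k,n-i+1\}$. The \emph{norm} of an element of $\Z\Sigma^{k_i}$ is the sum of the absolute values of its coefficients. Let $B_i\subseteq\Z\Sigma^{k_i}$ be the finite set of elements of norm at most $c$. A \emph{local presentation of length $n$} is a list of subsets $\cR_i\subseteq B_i$ for $1\leq i\leq n$. Its \emph{group} is the quotient of $\Z\Sigma^n$ by all the elements $usv$, where $s\in\cR_i$, and $u,v$ are words of lengths $i-1$ and $n-i+1-k_i$.
\end{defn}

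\begin{prop}\label{prop:encode}
To each local presentation of length $n$ one can attach a saturated box system with an isomorphic group and with $d=4n+2$. Its minimal graph has layers $V_1,\ldots,V_n$ such that:
\begin{enumerate}[\rm(a)]
\item the layer $V_i$ is explicitly determined by $\cR_i$, $\min\{i,2k\}$, and $\min\{n-i,2k\}$;
\item the edges between $V_i$ and $V_j$ are explicitly determined by $j-i$ and these data for $i$ and $j$, and there are none when $|i-j|\geq2k$.
\end{enumerate}
In particular, the bandwidth is bounded in terms of $|\Sigma|$, $k$, and $c$.
\end{prop}

\begin{proof}
At each position $i$ we place three \emph{slots}:
\begin{itemize}
\item a letter, with entries in $\Sigma$;
\item a register, with entries in $\{\circ\}\sqcup(B_i\times\{0,1\})$; and
\item a summand, with entries in $B_i$.
\end{itemize}
Write $L_i(x)$, $P_i(p)$, and $Q_i(y)$ for the corresponding basis vectors of the free abelian groups on these three sets. Let $W$ be the tensor product of all $3n$ groups. Its basis consists of the \emph{states}, that is, the ways to fill all the slots.

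Let $M'$ be the quotient of $W$ by the following elements, each tensored with arbitrary basis vectors in the slots that it does not mention. All positions are restricted to $\{1,\ldots,n\}$.
\begin{enumerate}[(R1)]
\item $P_i(p)P_j(p')$, for $p,p'\neq\circ$ and $i<j<i+k$.
\item $P_i(p)\bigl(L_j(x)-L_j(x')\bigr)$, for $p\neq\circ$ and $i\leq j<i+k_i$.
\item $P_i(p)\bigl(Q_i(y)-Q_i(y')\bigr)$, for $p=\circ$ or $p=(s,0)$.
\item $\bigl(P_i(\circ)-P_i(w,0)\bigr)\prod_{j=1}^{k_i}L_{i+j-1}(w_j)\prod_{0<|j-i|<k}P_j(\circ)$, for $w\in\Sigma^{k_i}$.
\item $\bigl(P_i(s,1)-P_i(s+y,0)\bigr)Q_i(y)$, for $s,y,s+y\in B_i$.
\item $\bigl(P_i(s,1)-P_i(0,1)\bigr)\bigl(Q_i(y)-Q_i(0)\bigr)$, for $s,y\in B_i$.
\item $P_i(s,0)$, for $s\in\cR_i\cup\{0\}$.
\end{enumerate}

Claim 1: $M'$ is isomorphic to the group $M$ of the presentation.

Call a register \emph{active} if its entry is not $\circ$. Its \emph{value} is then $s+\epsilon y$, where $(s,\epsilon)$ is its entry and $y$ is the summand at the same position. Define $\pi\colon W\to\Z\Sigma^n$ on states as follows. A state with two active registers at distance less than $k$ maps to $0$. For any other state, take the word in the letter slots. For each active register $i$, replace the subword in positions $i,\ldots,i+k_i-1$ by the value of that register. These subwords are disjoint, so the result is a well-defined element of $\Z\Sigma^n$.

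The map $\pi$ kills (R1) by definition. It kills (R2) and (R3) because it ignores the slot being changed. It kills (R4) because there a subword is replaced by itself. It kills (R5) and (R6) because it is additive in the value of register $i$. Finally, it sends (R7) to a combination of defining relations of $M$. Hence it induces $\bar\pi\colon M'\to M$.

For a word $w\in\Sigma^n$, let $\iota(w)\in M'$ be the class of a state with letters $w$ and no active register. By (R3), the summands do not matter. Extend $\iota$ linearly. We show that every state $\xi$ has class $\iota\pi(\xi)$, by induction on the number of active registers. This is clear if there are none, and it follows from (R1) if two are at distance less than $k$.

Otherwise, fix an active register $i$. Let $\xi(p,y)\in M'$ be the class of the state obtained from $\xi$ by putting $p$ and $y$ in the register and summand at $i$. By (R3), the element $\theta(s):=\xi((s,0),y)$ is independent of $y$. By (R7), we have $\theta(0)=0$. Relations (R6) and (R5) give
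\begin{equation}\label{eq:add}
\xi((s,1),y)=\xi((s,1),0)+\xi((0,1),y)-\xi((0,1),0)=\theta(s)+\theta(y).
\end{equation}
Using (R5) again, we get $\theta(s+y)=\theta(s)+\theta(y)$ whenever $s,y,s+y\in B_i$. In particular, $\theta(-w)=-\theta(w)$ for each word $w\in\Sigma^{k_i}$. Every non-zero $s\in B_i$ has the form $s'\pm w$ with $s'$ of smaller norm. So induction on the norm gives $\theta(s)=\sum_ws_w\theta(w)$ for all $s=\sum_ws_ww\in B_i$.

With~\eqref{eq:add}, this shows that $\xi$ has class $\sum_wv_w\theta(w)$, where $\sum_wv_ww$ is the value of register $i$. Let $\xi_w$ be obtained from $\xi$ by writing $w$ in the letter slots $i,\ldots,i+k_i-1$ and putting $\circ$ in register $i$. By (R2) and (R4), its class is $\theta(w)$. It has fewer active registers than $\xi$, and $\pi(\xi)=\sum_wv_w\pi(\xi_w)$. This completes the induction.

Each defining relation $usv$ of $M$ equals $\pi(\xi)$ for a state $\xi$ whose only active register has entry $(s,0)$ with $s\in\cR_i$. By (R7), we get $\iota(usv)=0$. So $\iota$ factors through $M$, and it is inverse to $\bar\pi$. This proves Claim 1.

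Claim 2: $M'$ is the group of a box system with $\ell=3n$.

For each slot, let $E_j$ consist of its possible entries and one new element $o_j$. Identify the basis vector of an entry $x$ with $x-o_j$, so that $W=\bigotimes_jW(E_j)$. For each non-zero expression in (R1)--(R7) with index $i$, put an element $t$ in $T_i$. If the expression does not mention slot $j$, set $E_j^t=E_j$. If its factor in that slot is the basis vector of $x$, set $E_j^t=\{x,o_j\}$. If the factor is the difference of the basis vectors of $x$ and $x'$, set $E_j^t=\{x,x'\}$. Then $W^t$ is spanned by the relations coming from this expression. This proves Claim 2.

Saturate the system, putting $t_x$ in $T_i$ when $x$ comes from a slot at position $i$. Let $V_i$ consist of $U_i$ and the three sets $E_j$ at position $i$. Add $U_0$ to $V_1$ and $U_{n+1}$ to $V_n$. An element of $T_i$ involves only slots at positions $j$ with $|j-i|<k$. The existence and the entries of these slots are determined by $\min\{i,2k\}$ and $\min\{n-i,2k\}$. Properties (a) and (b) now follow from Definition~\ref{def:graph}.
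\end{proof}

\begin{thm}\label{thm:A}
Theorem~\ref{A} holds.
\end{thm}

\begin{proof}
Choose $k$ such that $J$ is generated in degrees at most $k$. For each $e\leq k$, fix a finite generating set of the abelian group $J_e$, and let $c\geq1$ bound the norms of all these generators. Given $n$, let $\cR_i$ be the chosen generating set of $J_{k_i}$.

The group $J_n$ is spanned by the products $ufv$ of degree $n$, where $u,v$ are words and $f\in J_e$ with $1\leq e\leq k$. If $u$ has length $i-1$, then $e\leq k_i$, and the product of $f$ with the first $k_i-e$ letters of $v$ lies in $J_{k_i}$. Hence the group of this local presentation is $A_n$. Let $G_n$ be the graph from Proposition~\ref{prop:encode}. These graphs form a periodic family of range $2k$, and Theorem~\ref{thm:box} gives the remaining assertions.
\end{proof}

\begin{ex}
For $A=\Z[x]/(mx)$ with $m\geq1$, each $G_n$ is Cohen-Macaulay exactly when $m\neq0$ in $K$. For $A=\Z[x,y]$, the module $H^{4n+1}_\m(S/I(G_n))$ has length $n+1$. In general, some $G_n$ is Cohen-Macaulay if and only if $A\otimes K$ is finite-dimensional.
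\end{ex}

\section{Cohen-Macaulay Graphs of Bounded Bandwidth}\label{sec:machines}

Theorems~\ref{B} and~\ref{C} both come from presenting a cyclic group by means of a computation. A function $g$ from non-empty binary words to $\Z_{\geq0}$ is \emph{computable in linear space} if $g(u)$ can be computed and written in binary within $O(|u|)$ cells.

\begin{lem}\label{lem:machine}
Let $g$ be computable in linear space. There are an alphabet $\Sigma$ and a constant $c$ with the following property, where $k=2$. Each $u\in\{0,1\}^n$ has a local presentation of length $n+1$ with group $\Z/g(u)\Z$. The set $\cR_{n+1}$ is fixed, and for $i\leq n$ the set $\cR_i$ depends only on $u_i$ and on whether $i=1$.
\end{lem}

\begin{proof}
Step 1: We express $\Z/g(u)\Z$ as a cokernel.

After enlarging the tape alphabet, we have a deterministic one-tape machine that computes $g(u)$ without leaving the $n$ input cells, of which the first and last are marked. Let it then count down to zero and halt, so that it visits a distinguished internal state exactly $g(u)$ times. Encode its configurations as words in $\Theta^n$, for a finite alphabet $\Theta$, with the internal state recorded in the scanned cell. Set $\beta=|\Theta|$. A halting run has at most $\beta^n$ configurations.

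Set $\Gamma=(\Theta\times\{0,\ldots,\beta-1\})\sqcup\{\#\}$ and $e=\#^n$. Call $y\in\Gamma^n$ \emph{valid} if it avoids $\#$ and its first track is a configuration. We read its second track as a counter in base $\beta$. Let $\nu(y)$ be the next configuration, with the counter increased by one. If $y$ is not valid, or the machine has halted, or the counter would overflow, set $\nu(y)=0\in\Z\Gamma^n$ instead. Set $\chi(y)=1$ if $y$ is valid and in the distinguished state, and $\chi(y)=0$ otherwise. Let $y_u$ be the initial configuration on input $u$, with counter zero. Define an endomorphism $\Phi_u$ of $\Z\Gamma^n$ by
$$\Phi_u(e)=y_u,\qquad\Phi_u(y)=y-\nu(y)-\chi(y)e\quad\text{for }y\neq e.$$
Since $\nu$ increases the counter, the elements $\Phi_u(y)$ for $y\neq e$, together with $e$, form a basis of $\Z\Gamma^n$. Modulo these $\Phi_u(y)$, following the run of the machine gives $y_u\equiv g(u)e$. Hence the cokernel of $\Phi_u$ is $\Z/g(u)\Z$.

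Step 2: We describe $\Phi_u$ by finite automata.

With brackets denoting truth values, the coefficient of $x\in\Gamma^n$ in $\Phi_u(y)$ is
\begin{equation}\label{eq:coef}
[x=y\neq e]-[x=\nu(y)]-[x=e,\ \chi(y)=1]+[y=e,\ x=y_u].
\end{equation}
Each of these four conditions is recognized by a deterministic finite automaton reading the triples $(u_i,y_i,x_i)$ for $i=1,\ldots,n$. Indeed, such an automaton can check the format of a configuration, one step of a Turing machine, and the addition of $1$ in base $\beta$. Let $\cQ$ be the disjoint union of the four state sets. Write $\delta$ for the transition function, $q_1,\ldots,q_4$ for the initial states, and $\cQ^+\neq\emptyset$ for the set of accepting states.

Step 3: We write down the presentation.

Let $\bar\Gamma$ be a second copy of $\Gamma$, and set $\Sigma=\Gamma\sqcup\cQ\sqcup\bar\Gamma$. On words of length $n+1$, impose the following relations.
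\begin{enumerate}[(i)]
\item At each position $i\leq n$, every two-letter word outside $\Gamma\Gamma\cup\Gamma\cQ\cup\cQ\bar\Gamma\cup\bar\Gamma\bar\Gamma$. Also, every letter of $\bar\Gamma$ at position $1$, and every letter of $\Gamma$ at position $n+1$.
\item At each position $i\leq n$, the element $q\bar y-\sum_{x\in\Gamma}x\,\delta(q,(u_i,y,x))$, for $q\in\cQ$ and $y\in\Gamma$.
\item At position $n+1$, each $q\in\cQ\ssm\cQ^+$, and each $q-q'$ with $q,q'\in\cQ^+$.
\item At position $1$, the element $q_1-q_2-q_3+q_4$.
\end{enumerate}
A one-letter relation at position $1$ stands for its products with all possible second letters.

The relations (i) kill exactly the words that are not of the form
$$x_1\cdots x_{i-1}\,q\,\bar y_i\cdots\bar y_n\qquad(1\leq i\leq n+1).$$
When one of (ii)--(iv) is multiplied by a prefix and a suffix, either all its terms have this form or none do. Each such word with $i\leq n$ is the first term of exactly one relation~(ii), whose other terms have the automaton state at position $i+1$. So (i) and (ii) present the free abelian group on the words $xq$ with $x\in\Gamma^n$. Relations~(iii) reduce this to $\Z\Gamma^n$, sending $xq$ to $x$ if $q$ is accepting and to $0$ otherwise. By~\eqref{eq:coef}, the relation $(q_1-q_2-q_3+q_4)\bar y$ becomes $\Phi_u(y)$ for each $y\in\Gamma^n$. Thus the group of the presentation is the cokernel of $\Phi_u$.
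\end{proof}

Theorem~\ref{B} is the case of the following result in which $g(u)$ depends only on $|u|$.

\begin{thm}\label{thm:B}
Let $g$ be computable in linear space. There are unmixed graphs $G_u$ of bounded bandwidth, computable from $u$ in polynomial time, such that for every $K$ the ideal $I(G_u)$ is Cohen-Macaulay if and only if $g(u)\neq0$ in $K$. If $u_1u_2\cdots$ is an eventually constant binary sequence, then $(G_{u_1\cdots u_n})_{n\geq1}$ is a periodic family, whose table can be computed from a finite description of the sequence.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:encode} to the presentation from Lemma~\ref{lem:machine}, and merge the last two layers. By Theorem~\ref{thm:box}, the resulting graph is unmixed, and it is Cohen-Macaulay if and only if $\Hom_\Z(\Z/g(u)\Z,K)=0$. The other assertions follow from parts (a) and (b) of Proposition~\ref{prop:encode}.
\end{proof}

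\begin{cor}\label{cor:primes}
For a set $\Pi$ of primes, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\Pi$ is computably enumerable;
\item there is a periodic family, all of whose members are Cohen-Macaulay over $\mathbb{Q}$, such that $p\in\Pi$ if and only if some member is not Cohen-Macaulay over $\mathbb{F}_p$.
\end{enumerate}
\end{cor}

\begin{proof}
Given a machine that lists $\Pi$ in binary, set $g(n)=p$ if it finishes printing $p$ at step $n$, and set $g(n)=1$ otherwise. Theorem~\ref{B} gives (ii). Conversely, one can list the primes in (ii) by testing each pair $(n,p)$ with Remark~\ref{rmk:hochster}.
\end{proof}

\begin{thm}\label{thm:C}
Theorem~\ref{C} holds.
\end{thm}

\begin{proof}
We apply Theorem~\ref{thm:B} to three fixed functions, and we let $b$ bound the three resulting bandwidths.

(a) Fix a standard numbering of the Turing machines with binary tape alphabet. Set $g(u)=1$ if $u=1^m0^j$ with $m,j\geq1$ and machine $m$ halts on the blank tape within $j$ steps. Set $g(u)=0$ otherwise. This is computable in linear space. The periodic family attached to $g$ and the sequence $1^m000\cdots$ has a Cohen-Macaulay member if and only if machine $m$ halts. In the family attached to $1-g$, every member is Cohen-Macaulay if and only if machine $m$ does not halt.

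(b) Let $g(u)$ be $1$ if $u$ encodes a true quantified Boolean formula, and $0$ otherwise. This language is PSPACE-complete and is decidable in linear space, so $u\mapsto G_u$ proves hardness.

For membership in PSPACE, we may assume that $K$ is a prime field. By Remark~\ref{rmk:hochster}, it suffices to compute the ranks of the differentials of $C(G-N[F])\otimes K$ for each independent set $F$. These matrices have size at most $2^{|V(G)|}$, and their entries $0,\pm1$ can be computed as needed. The rank of such a matrix is computable in space polylogarithmic in its size~\cite{Mu,Bor}, hence in space polynomial in $|V(G)|$.
\end{proof}

\begin{disc}
The last paragraph shows that some hypothesis on $g$ is needed in Theorem~\ref{B}. For any periodic family and any field, Cohen-Macaulayness of $G_n$ can be decided in space polynomial in $n$.
\end{disc}

\section{Weighted Graphs and Unmixed Path Ideals}\label{sec:weighted}

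Let $\omega\colon E(G)\to\{1,2,\ldots\}$ be a weight function. The ideal $I_r(G_\omega)$ of~\cite{KS} has one generator for each path with $r$ edges in $G$. This generator is the least common multiple of the monomials $(X_uX_v)^{\omega(uv)}$ over the edges $uv$ of the path.

We first show that the weights alone can carry the behavior found above.

\begin{prop}\label{prop:weights}
Assume that $V(G)$ is a disjoint union of cliques $U_1,\ldots,U_d$, and that every maximal independent set has $d$ elements. Form $G^+$ by adding, for each $i$, a vertex $y_i$ with neighborhood $U_i$. Let $\omega$ be $2$ on the edges of $G$ and $1$ on the new edges. Then $I(G^+)$ is Cohen-Macaulay and $I_1(G^+_\omega)$ is unmixed. Moreover, $I_1(G^+_\omega)$ is Cohen-Macaulay if and only if $I(G)$ is so.
\end{prop}

\begin{proof}
The first assertion is the clique-whiskering theorem of Cook and Nagel~\cite{CN}.

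For $Y\subseteq\{y_1,\ldots,y_d\}$, let $G^Y$ be the subgraph of $G^+$ induced by $V(G)\cup Y$. Each of its maximal independent sets meets every $U_i\cup\{y_i\}$, so it has $d$ elements. We claim that $G^Y$ is Cohen-Macaulay if $G$ is, and we argue by induction on $|Y|$. Let $y=y_i\in Y$, and write $I=I(G^Y)$. By the rank-selection theorem~\cite[Theorem III.4.5]{St}, deleting a color class from a balanced Cohen-Macaulay complex leaves a Cohen-Macaulay complex. So $G-U_i$ is Cohen-Macaulay. In the exact sequence
$$0\to S/(I:X_y)\to S/I\to S/(I,X_y)\to0,$$
the first term is a polynomial ring in one variable over the ring of $(G-U_i)^{Y\ssm\{y\}}$. The last term is the ring of $G^{Y\ssm\{y\}}$. Both are Cohen-Macaulay of dimension $d$, which proves the claim.

Set $J=I_1(G^+_\omega)$, and let $\mu\notin J$ be a monomial. Let $Y$ consist of the $y_i$ such that no variable from $U_i$ divides $\mu$. Let $F$ consist of the $v\in V(G)$ with $X_v^2\mid\mu$ and the $y_i$ with $X_{y_i}\mid\mu$. Then $F$ is independent in $G^Y$, and inspection of the generators gives
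$$\sqrt{J:\mu}=\Bigl(I(G^Y):\prod_{v\in F}X_v\Bigr)+(X_{y_i}\mid y_i\notin Y).$$
The quotient by this ideal has dimension $d$. Every associated prime of $J$ has the form $(J:\mu)$, so $J$ is unmixed.

By a theorem of Hochster~\cite{Ho}, $\depth(S/J)$ is the minimum of $\depth(S/\sqrt{J:\mu})$ over all monomials $\mu\notin J$. If $G$ is Cohen-Macaulay, then so is each of the displayed ideals, by the claim and the fact that links inherit this property. Conversely, a product $\mu$ of one variable from each $U_i$ gives $F=Y=\emptyset$, and the corresponding quotient is the ring of $G$.
\end{proof}

\begin{disc}
The graphs of Theorem~\ref{thm:B} satisfy these hypotheses, with each clique contained in a layer. So Theorem~\ref{B}, and the undecidability and hardness in Theorem~\ref{C}, also hold for weightings by $1$ and $2$ of graphs that are Cohen-Macaulay over every field.
\end{disc}

We turn to unmixedness. Let $w$ bound the weights of $G_\omega$. Let $\Delta$ be the simplicial complex on $V(G)\times\{1,\ldots,w\}$ whose Stanley-Reisner ideal is the polarization of $I_r(G_\omega)$. Polarization preserves the set of heights of associated primes~\cite{Fa}, so $I_r(G_\omega)$ is unmixed if and only if $\Delta$ is pure. We say that $(v,j)$ lies \emph{over} $v$. Each minimal non-face of $\Delta$ lies over a set of diameter at most $r$ in $G$. Write $B(v,s)$ for the set of vertices at distance at most $s$ from $v$.

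\begin{defn}
A \emph{defect at $v$} is a pair of faces $F_1,F_2$ of $\Delta$ lying over $B(v,4r)$ such that:
\begin{enumerate}[(1)]
\item $|F_1|\neq|F_2|$;
\item their symmetric difference lies over $B(v,2r)$; and
\item neither can be enlarged to a face by adding an element over $B(v,3r)$.
\end{enumerate}
The existence of a defect at $v$ depends only on the weighted subgraph induced by $B(v,4r)$, rooted at $v$.
\end{defn}

\begin{lem}\label{lem:defect}
The ideal $I_r(G_\omega)$ is mixed if and only if there is a defect at some vertex.
\end{lem}

\begin{proof}
Assume that $\Delta$ is not pure. Choose a face $F$ that is maximal among those whose link $L$ is not pure. For each vertex $x$ of $L$, all facets of $L$ containing $x$ then have the same cardinality $h(x)$, and $h$ is not constant. If $h(x)\neq h(y)$, then $F\cup\{x,y\}$ is not a face, although $F\cup\{x\}$ and $F\cup\{y\}$ are. So $x$ and $y$ belong to a common minimal non-face, and they lie over vertices at distance at most $r$. As $h$ is not constant, all vertices of $L$ lie over a single ball $B(v,2r)$. Take two facets of $\Delta$ of different cardinalities that contain $F$. Their parts over $B(v,4r)$ form a defect, because a minimal non-face with an element over $B(v,3r)$ lies over $B(v,4r)$.

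Conversely, let $F_1,F_2$ be a defect at $v$. Extend $F_1$ to a facet $F_1\sqcup Y$. By (3), no element of $Y$ lies over $B(v,3r)$, so $Y$ is also disjoint from $F_2$. A minimal non-face containing an element that is not over $B(v,3r)$ avoids the symmetric difference of $F_1$ and $F_2$. Hence $F_2\cup Y$ is a face, and it cannot be enlarged by an element that is not over $B(v,3r)$. By (3), it is a facet. By (1), the complex $\Delta$ is not pure.
\end{proof}

Here is the precise form of Theorem~\ref{D}.

\begin{thm}\label{thm:D}
Fix $r\geq1$.
\begin{enumerate}[\rm(a)]
\item Whether $I_r(G_\omega)$ is unmixed depends only on the set of isomorphism classes of rooted weighted balls of radius $4r$ in $G_\omega$.
\item In a periodic family of weighted graphs of range $\rho$, the $r$-path ideals of the members with $n\geq(8r+2)\rho$ are all unmixed or all mixed.
\item For fixed $w$, one can decide in time $O(|V(G)|^2)$ whether $I_r(G_\omega)$ is unmixed, when $G$ is planar and the weights are at most $w$.
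\end{enumerate}
\end{thm}

\begin{proof}
(a) This follows from Lemma~\ref{lem:defect}.

(b) Set $s=(4r+1)\rho$. The balls of radius $4r$ centered in $V_i$ are determined by the pair $(\min\{i,s\},\min\{n-i,s\})$. The same pairs occur for all $n\geq2s$, so (a) applies.

(c) A planar graph of radius at most $4r$ has treewidth at most $12r+1$; see~\cite{RS}. So for each $v$, a tree decomposition of bounded width of the ball $B(v,4r)$ can be found in linear time~\cite{Bod}. Label the edges of the ball by their weights and the vertices by their distances from $v$. A pair $F_1,F_2$ is a list of $2w$ vertex sets. The requirement that they be faces satisfying (2) and (3) is a fixed formula of monadic second-order logic. On graphs of bounded treewidth, a linear function of the cardinalities can be maximized subject to such a formula in linear time~\cite{ALS}. There is a defect at $v$ if and only if the maximum of $|F_1|-|F_2|$ is positive. Running this test at every vertex proves the assertion.
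\end{proof}

The case $r=w=1$ of part~(c) says that well-covered planar graphs can be recognized in quadratic time. On the other hand, the graphs in Theorems~\ref{A}--\ref{C} contain large cliques, and those theorems concern only $r=1$. This leaves the following problems open.

\begin{questions}
Does Theorem~\ref{C} hold for $I_r(G_\omega)$ when $r\geq2$? What is the least treewidth for which it holds when $r=1$? Is Cohen-Macaulayness of planar graphs independent of $K$? The Gorenstein property of planar graphs is independent of $K$ by~\cite{Tr}, but Example~\ref{ex:planar} shows that no fixed Serre condition forces a planar graph to be Cohen-Macaulay.
\end{questions}

\end{document}
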